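\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}
\title{Paths of a given length in nonhamiltonian graphs with a minimum degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1962, Erd\H{o}s determined the maximum size of a nonhamiltonian graph of order $n$ and minimum degree at least $d.$ Recently Li and Zhan determined the maximum number of paths of length $k$ in a nonhamiltonian graph of order $n.$ We prove a common generalization for large $n.$ For every $n$ above an absolute constant, every $d$ with $1\le d\le (n-1)/2$ and every $k$ with $1\le k\le n-1,$ we determine the maximum number of paths of length $k$ in a nonhamiltonian graph of order $n$ and minimum degree at least $d,$ together with all extremal graphs. The maximum is attained by one of Erd\H{o}s's two graphs or by two cliques sharing a vertex, and none of the three can be omitted.
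\end{abstract}

{\bf Key words.} Hamilton path; nonhamiltonian graph; minimum degree; extremal graph; stability

{\bf Mathematics Subject Classification.} 05C30, 05C35, 05C38, 05C45

\section{Introduction}

All graphs are finite and simple, and isomorphic graphs are regarded as equal. We write $\delta(G)$ for the minimum degree of $G$ and $p_k(G)$ for the number of its paths of length $k.$ The symbols $\cup$ and $\vee$ stand for the disjoint union and the join of graphs. We put $(x)_j=x(x-1)\cdots(x-j+1)$ and $(x)_0=1.$

{\bf Notation 1.} Let $m=\lfloor (n-1)/2\rfloor.$ For $1\le r\le m,$ let
$$
H_{n,r}=K_r\vee(rK_1\cup K_{n-2r}),\qquad L_{n,r}=K_1\vee(K_r\cup K_{n-r-1}).
$$
The vertex sets of $K_r,$ $rK_1$ and $K_{n-2r}$ in $H_{n,r}$ are called $S,$ $D$ and $C,$ respectively.

Both graphs are nonhamiltonian and have minimum degree $r,$ and $H_{n,1}=L_{n,1}.$ Our starting points are a classical theorem of Erd\H{o}s [2] and a recent theorem of Li and Zhan [7].

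{\bf Theorem 1.} (Erd\H{o}s) {\it For $1\le d\le m,$ a nonhamiltonian graph of order $n$ and minimum degree at least $d$ has at most $\max\{p_1(H_{n,d}),p_1(H_{n,m})\}$ edges.}

{\bf Theorem 2.} (Li--Zhan) {\it For $n\ge 6$ and $1\le k\le n-1,$ the graph $H_{n,1}$ is the only nonhamiltonian graph of order $n$ that maximizes $p_k.$}

For $k=n-1,$ Theorem 2 answers a question asked by Erd\H{o}s in 1980. The two theorems are the cases $k=1$ and $d=1$ of the following problem.

{\bf Problem 1.} {\it Given $n,$ $d$ and $k,$ which nonhamiltonian graphs of order $n$ and minimum degree at least $d$ have the most paths of length $k$?}

We solve this problem for all $d$ and $k$ once $n$ exceeds an absolute constant.

{\bf Theorem 3.} {\it There is a constant $n_0$ with the following property. Let $n\ge n_0,$ $1\le d\le m$ and $1\le k\le n-1.$ Then the maximum number of paths of length $k$ in a nonhamiltonian graph of order $n$ and minimum degree at least $d$ is
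$$
\max\{p_k(L_{n,d}),\ p_k(H_{n,d}),\ p_k(H_{n,m})\}.
$$
The extremal graphs are those of the three graphs that attain this maximum and, when $k=n-1,$ the graphs obtained from an extremal $H_{n,d}$ or $H_{n,m}$ by deleting edges inside $S.$}

The three numbers are explicit. Separating the paths of $L_{n,r}$ that pass from one block to the other, and classifying the paths of $H_{n,r}$ by their numbers $a,b,c$ of vertices in $D,S,C,$ we get
\begin{align}
2p_k(L_{n,r})&=(r-1)(r)_k+(n-r-2)(n-r-1)_k+2\sum_{i=0}^k(r)_i(n-r-1)_{k-i},\label{eq:L}\\
2p_k(H_{n,r})&=\sum_{a+b+c=k+1}\binom{b+1}{a}\binom{b-a+c}{c}(r)_a(r)_b(n-2r)_c,\notag
\end{align}
where $\binom{-1}{0}=1.$ For Hamilton paths the answer is simpler.

{\bf Corollary 4.} {\it Let $n\ge n_0$ and $1\le d\le m.$ The maximum number of Hamilton paths in a nonhamiltonian graph of order $n$ and minimum degree at least $d$ is $d!\,(n-d-1)!$ if $n$ is even, and $\max\{d!\,(n-d-1)!,\ m!\,(m+1)!/2\}$ if $n$ is odd.}

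The case $k=1$ needs both $H_{n,d}$ and $H_{n,m},$ and the case $k=n-1$ needs $L_{n,d}.$ We have not computed $n_0,$ and we do not know whether the assumption $n\ge n_0$ is needed for the value of the maximum.

The closest earlier result for $d\ge 2$ is due to F\"uredi, Kostochka and Luo [4]. They proved that $H_{n,d}$ maximizes the number of copies of every graph of order $t$ when $n\ge 4dt+3d^2+5t.$ This range requires $d<\sqrt{n/3}$ and $k<n/(4d).$ Liu, Ning and Wang [9] showed that some $H_{n,r}$ is extremal for every parameter that is nondecreasing under edge additions and Kelmans operations. By Corollary 4, the number of Hamilton paths is not such a parameter. The graph $L_{n,d}$ occurs in the stability versions of Theorem 1 in [3] and [6]. Lin, Wang and You [8] proved the analogue of Theorem 2 for cycles.

\section{Proof}

Put $t=k+1$ and $u=n-t.$ A {\it $t$-path} is a sequence of $t$ distinct vertices in which consecutive vertices are adjacent. Let $N(G)=2p_k(G)$ be the number of $t$-paths of $G.$ Counting the $t$-paths of $L_{n,r}$ that omit $i$ vertices of $K_r$ and $u-i$ vertices of $K_{n-r-1}$ gives
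\begin{equation}\label{eq:Llow}
N(L_{n,r})\ge \frac{r!\,(n-r-1)!}{i!\,(u-i)!}\qquad(0\le i\le r,\ \ 0\le u-i\le n-r-1).
\end{equation}

The proof follows the stability method: we first find the approximate shape of an extremal graph, and then compare it exactly with the candidates. We use three known theorems.
\begin{itemize}
\item (Bondy--Chv\'atal [1]) If $x,y$ are nonadjacent in a graph $G$ of order $n$ and $\deg(x)+\deg(y)\ge n,$ then $G$ is hamiltonian if and only if $G+xy$ is. The same holds for Hamilton-connectedness, with $n+1$ in place of $n.$
\item (P\'osa [10]) A nonhamiltonian graph of order $n\ge3$ has $r$ vertices of degree at most $r$ for some $r$ with $1\le r\le m.$
\item (K\"uhn--Osthus--Treglown [5], applied to symmetric digraphs) For every $\eta>0$ there is $\gamma>0$ such that the following holds for each $\nu\in(0,\gamma]$ and all large $n.$ If $G$ is nonhamiltonian of order $n$ and $\delta(G)\ge\eta n,$ then there is a set $X$ with $\gamma n<|X|<(1-\gamma)n$ such that fewer than $|X|+\nu n$ vertices have at least $\nu n$ neighbors in $X.$
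\end{itemize}

We begin by comparing the candidates with one another.

{\bf Lemma 5.} {\it Let $1\le r<m.$ Then $N(L_{n,r+1})<N(L_{n,r}).$ If $n>3r+2,$ then also $N(H_{n,r+1})<N(H_{n,r}).$}

{\bf Proof.} Put $a=r,$ $b=n-2-r>a$ and $\varphi(x)=(x-1)(x)_k.$ By \eqref{eq:L},
$$
N(L_{n,r})-N(L_{n,r+1})=\varphi(a)+\varphi(b+1)-\varphi(a+1)-\varphi(b)+2\sum_{i+l=k-1}(l-i)(a)_i(b)_l.
$$
The function $\varphi$ is convex on the positive integers, and strictly so if $k=1.$ For $l>i$ we have $(a)_i(b)_l\ge(a)_l(b)_i.$ If $k\ge2,$ this is strict for $l=\min\{b,k-1\}$ and $i=k-1-l.$ The first assertion follows.

Now let $c=n-2r-1>r+1$ and $G_0=K_r\vee((r+1)K_1\cup K_c).$ Take distinct vertices $v,v'$ of $(r+1)K_1$ and $w,w'$ of $K_c.$ Joining $v$ to all of $K_c$ gives $H_{n,r},$ and joining $w$ to all of $(r+1)K_1$ gives $H_{n,r+1}.$ Hence
$$
N(H_{n,r})=N(G_0)+cA+\binom c2B,\qquad N(H_{n,r+1})=N(G_0)+(r+1)A+\binom{r+1}2B',
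$$
where $A,$ $B$ and $B'$ count the $t$-paths that contain the segment $vw,$ $wvw'$ and $vwv',$ respectively, in either direction, and have all other edges in $G_0.$ Since $vw$ lies in a Hamilton path of $G_0+vw,$ we have $A>0.$

It remains to show that $B'\le B.$ If a path counted by $B'$ avoids $w',$ replace $vwv'$ by $wvw'.$ Otherwise replace $vwv'$ by $v',$ and $w'$ by $wvw'.$ In both cases give $wvw'$ the direction that $vwv'$ had. The new path contains $v'$ exactly in the second case, so this map is injective. \hfill$\Box$

Call a graph {\it maximal} if it is nonhamiltonian and the addition of any edge makes it hamiltonian. For a maximal graph $G$ of order $n,$ let $U$ be the set of vertices of degree $n-1$ and let $s=|U|.$ Let $r(G)$ be the largest $r\le m$ such that $G$ has $r$ vertices of degree at most $r.$ Then $s\le\delta(G)\le r(G).$ The Bondy--Chv\'atal theorem gives
\begin{equation}\label{eq:ore}
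\deg(x)+\deg(y)\le n-1\quad\text{for all nonadjacent }x,y.
\end{equation}
Suppose that $s\ge1.$ Then $G-U$ cannot be covered by $s$ or fewer disjoint paths. Together with \eqref{eq:ore}, this shows that
\begin{equation}\label{eq:F}
\text{all degrees and all sizes of linear forests in $G-U$ are at most } n-1-2s.
\end{equation}
In particular, $s=m$ implies $G=H_{n,m}.$ A maximal graph that is not $2$-connected equals some $L_{n,r}.$ We also note that a $2$-connected graph is hamiltonian if its vertex set splits into two sets of size at least two that induce Hamilton-connected graphs, because two disjoint edges join the two sets.

Part (i) of the next lemma comes from F\"uredi, Kostochka and Luo [3, 4]. We include their short argument.

{\bf Lemma 6.} {\it Let $G$ be maximal with $r=r(G)<m.$ Let $R$ be the set of vertices of degree at most $r,$ and put $K=V(G)\setminus R,$ $a=r-\delta(G)$ and $q=r-s.$

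{\rm(i)} We have $|R|=r,$ the set $K$ is a clique, and every vertex of $K\setminus U$ has at most $a$ neighbors in $R.$

{\rm(ii)} If $s\ge1,$ the edges that meet $R$ and miss $U$ form a graph of maximum degree at most $q$ and matching number at most $2q+1.$ If $q=0,$ then $G=H_{n,r}.$

{\rm(iii)} If $G$ is $2$-connected, $r\le n/10$ and $a\le r/100,$ then $q\le10a.$}

{\bf Proof.} (i) The choice of $r$ gives $|R|=r.$ If $K$ is not a clique, choose $x\in K$ of largest degree among those having a non-neighbor in $K.$ By \eqref{eq:ore}, the $i=n-1-\deg(x)$ non-neighbors of $x$ have degree at most $i.$ One of them lies in $K,$ so $i>r,$ and hence $i>m.$ All of them have degree at most $\deg(x)\le n-2-m\le m.$ Thus $r=m,$ a contradiction. Finally, a vertex of $K\setminus U$ with $j$ neighbors in $R$ satisfies $n-r-1+j\le n-1-\delta(G)$ by \eqref{eq:ore}.

(ii) The degree bound and the last assertion follow from (i), since $a\le q.$ Suppose that there is a matching with $i$ edges inside $R$ and $j$ edges between $R$ and $K\setminus U,$ where $i+j=2q+2.$ Link the latter edges in pairs through $K\setminus U,$ and cover the rest of $K\setminus U$ by one path. This covers $G-U$ by at most $r+1-i-\lfloor j/2\rfloor\le s$ paths, which is impossible.

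(iii) Let $R_1$ consist of the vertices of $R$ with more than $4a$ neighbors in $K\setminus U,$ and let $R_2=R\setminus R_1.$ By (i) and Hall's theorem, we can assign to the vertices of $R_1$ pairwise disjoint sets of four neighbors in $K\setminus U.$ Every vertex of $R_2$ has at least $r-5a$ neighbors in $R\cup U.$

Suppose that $s\le1.$ Then $a\ge1,$ since otherwise $U$ separates $G.$ Each vertex of $R_2$ has at least $r-6a$ neighbors in $R.$ If $|R_2|>12a,$ then $G[R_2]$ has minimum degree greater than $|R_2|/2$ and is Hamilton-connected. So is $G[K\cup R_1],$ because each vertex of $R_1$ has two assigned neighbors different from any two prescribed ends. Hence $G$ is hamiltonian. If $|R_2|\le12a,$ we can greedily give each vertex of $R_2$ two neighbors of its own in $R_1.$ Then $R$ is covered by disjoint paths with ends in $R_1,$ and these extend through the assigned neighbors to a Hamilton cycle. Therefore $s\ge2.$

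Suppose that $q>10a.$ Form $G'$ from $G[R\cup U]$ by adding a vertex $z$ and making $R_1\cup U\cup\{z\}$ a clique. In $G',$ the vertices of $R_2\cup U$ have degree at least $r-5a\ge (r+s+1)/2,$ which is half the order. The other $|R_1|+1$ vertices have degree at least $|R_1|+2.$ By P\'osa's theorem $G'$ has a Hamilton cycle. Reroute each of its edges inside $R_1$ through two assigned neighbors. Then replace $z$ by a path through the rest of $K\setminus U,$ with assigned neighbors as ends where needed. We obtain a Hamilton cycle of $G,$ a contradiction. \hfill$\Box$

From now on we consider sequences of graphs and parameters with $n\to\infty,$ and inequalities are asserted for large $n.$ We pass to subsequences freely. Thus every bounded ratio that we use converges, and $t$ either is constant or tends to infinity. Put
$$
\tau=\lim t/n.
$$
We write $\Omega(x)$ for a quantity that is at least a positive constant times $x.$

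{\bf Lemma 7.} {\it Let $G$ be maximal with $\delta(G)=\Omega(n),$ and let $A,B$ be sets of size $\Omega(n)$ that partition $V(G).$

{\rm(i)} If $A$ and $B$ each contain $o(n^2)$ non-edges, then $G$ is not $2$-connected.

{\rm(ii)} If $|A|=n/2+o(n),$ the set $A$ contains $o(n^2)$ edges, and there are $o(n^2)$ non-edges between $A$ and $B,$ then $s=n/2-o(n).$}

{\bf Proof.} (i) Apart from $o(n)$ exceptions, every vertex is {\it typical}, that is, adjacent to all but $o(n)$ vertices of its own part. Move exceptional vertices so that every vertex has $\Omega(n)$ neighbors in its own part. Within each part, the Bondy--Chv\'atal theorem for Hamilton-connectedness lets us add first all edges at typical vertices and then all other edges. So both parts are Hamilton-connected, and (i) follows.

(ii) Now call a vertex typical if it is adjacent to all but $o(n)$ vertices of the other part. Move $o(n)$ vertices so that every vertex has $\Omega(n)$ neighbors in the other part. If $B$ is a clique, its typical vertices lie in $U$ by \eqref{eq:ore}, and we are done.

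Otherwise neither part is a clique. Name the parts $A',B'$ so that $|A'|\ge|B'|.$ By maximality, $G$ has a Hamilton path with both ends in $B'.$ It has more than $|A'|-|B'|$ edges inside $A'.$ Keep exactly $|A'|-|B'|=o(n)$ of them. Greedily extend each resulting nontrivial path at both ends, by a vertex of $B'$ and then a typical vertex of $A',$ keeping the paths disjoint. Replace each extended path by one new vertex of $A',$ joined to the common neighbors of its ends in the rest of $B'.$

The edges between the two sides now form a balanced bipartite graph of minimum degree $\Omega(n)$ in which all but $o(n)$ vertices are typical. Making one side a clique does not affect its hamiltonicity. After that, the Bondy--Chv\'atal theorem lets us add all cross edges, starting with those at typical vertices. So the bipartite graph is hamiltonian, and hence so is $G,$ a contradiction. \hfill$\Box$

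Next we count paths approximately. Given a partition of the vertex set, the {\it word} of a $t$-path is the sequence of parts that contain its vertices.

{\bf Lemma 8.} {\it Let $V(G)$ be partitioned into at most three parts $V_i$ of sizes $n_i=\Omega(n).$ There are weights $\mu_{ij}=\mu_{ji}\in(0,1]$ such that, for every word $\omega$ with $k_i$ letters $i,$ the number of $t$-paths with word $\omega$ is at most
$$
\prod_i(n_i)_{k_i}\prod_{p=1}^{t-1}\mu_{\omega_p\omega_{p+1}}.
$$
Here $\mu_{ij}=o(1)$ if there are $o(n^2)$ edges between $V_i$ and $V_j,$ and $\mu_{ij}\le1-\Omega(1)$ if there are $\Omega(n^2)$ non-edges between them. The case $i=j$ is included.}

{\bf Proof.} Choose uniformly a sequence of distinct vertices with word $\omega.$ Suppose that $x$ consecutive pairs of positions have type $\{i,j\}.$ Fix a small constant $\theta>0,$ select $\lceil\theta x\rceil$ disjoint pairs among them, and expose these one at a time. At most $2\theta n$ vertices are exposed before any step. So the conditional probability that the next pair is an edge is at most some $\pi_{ij}\in(0,1],$ which we may take to be $o(1)$ or $1-\Omega(1)$ in the two stated cases. The sequence is therefore a path with probability at most $\pi_{ij}^{\theta x}.$ There are at most six types, so the geometric mean of these bounds shows that $\mu_{ij}=\pi_{ij}^{\theta/6}$ works. \hfill$\Box$

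{\bf Lemma 9.} {\it Let $\tau<1$ and $r/n\to\rho\in(0,1/2].$ Suppose that $G$ has the same vertex set as $H=H_{n,r}$ and has only $o(n^2)$ edges outside $H.$

{\rm(i)} If $G$ misses $\Omega(n^2)$ edges of $H,$ then $N(G)\le e^{-\Omega(t)}N(H).$ In particular, $(n-r)_t\le e^{-\Omega(t)}N(H).$

{\rm(ii)} For some $\varepsilon>0,$ at most $e^{-\Omega(n)}N(H)$ of the $t$-paths of $G$ omit fewer than $\varepsilon n$ vertices of $S.$

{\rm(iii)} If $1/3\le\rho<1/2,$ then $N(G)<N(H_{n,m}).$}

{\bf Proof.} Put $z=1-2\rho,$ $\rho_D=\rho_S=\rho$ and $\rho_C=z.$ If $z=0$ we drop the letter $C$: its $o(n)$ vertices are put into $D$ for upper bounds and ignored for lower bounds. A word is {\it allowed} if every letter next to a $D$ is an $S.$ Assertion (ii) is trivial when $\tau=0.$

{\it Case 1: $t$ is constant.} Let $f_t$ be the sum of $\prod_p\rho_{\omega_p}$ over the allowed words of length $t.$ Then $N(H)=(f_t+o(1))n^t$ and $N(G)\le(f_t+o(1))n^t.$ Every type of edge of $H$ occurs in an allowed word, so (i) follows from Lemma 8.

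For (iii), let $c_t$ be the part of $f_t$ coming from words that do not begin with $D,$ and let $F_t$ be the value of $f_t$ at $\rho=1/2.$ Then $f_0=f_1=F_0=F_1=1,$ $c_1=1-\rho,$ and for $t\ge1,$
$$
f_{t+1}=\rho f_t+\rho^2f_{t-1}+zc_t,\qquad c_{t+1}=\rho f_t+zc_t,\qquad F_{t+1}=\tfrac12F_t+\tfrac14F_{t-1}.
$$
Since $F_t\le F_{t-1},$ we have $F_{t+1}\ge\frac34F_t.$ We claim that $f_t\le F_t$ and $c_t\le\frac45F_t$ for $t\ge1,$ and that $f_t<F_t$ for $t\ge2.$ Indeed, by induction,
$$
c_{t+1}\le(\rho+\tfrac45z)F_t\le\tfrac35F_t\le\tfrac45F_{t+1},\qquad
F_{t+1}-f_{t+1}\ge z\Bigl(\frac{1+2\rho}4F_{t-1}-\frac3{10}F_t\Bigr)>0.
$$
This proves (iii).

{\it Case 2: $t\to\infty.$} For a positive vector $y=(y_i),$ consider the symmetric matrix with entry $\sqrt{y_iy_j}$ if the word $ij$ is allowed and $0$ otherwise. It is primitive. Let $\lambda(y)$ be its Perron root. If the word $\omega$ has weight $\prod_py_{\omega_p},$ then the allowed words of length $t$ have total weight $\Theta(\lambda(y)^t).$ The eigenvalue equations show that $\lambda(y)$ is the unique solution $\lambda>y_C$ of
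\begin{equation}\label{eq:lambda}
\frac{y_Dy_S}{\lambda^2}+\frac{y_S}{\lambda-y_C}=1,
\end{equation}
where $y_C=0$ if $z=0.$ Define
$$
\Psi_\rho(y)=\tau\log\lambda(y)-1+\sum_i\Bigl(y_i-\rho_i\log\frac{y_i}{\rho_i}\Bigr).
$$
Since $\lambda(y)\ge\max\{y_C,\sqrt{y_Dy_S}\},$ we have $\log\lambda(y)\ge\sum\rho_i\log y_i.$ As $\tau<1,$ it follows that $\Psi_\rho(y)\to\infty$ when a coordinate tends to $0$ or $\infty.$ Let $y$ minimize $\Psi_\rho.$ Then
$$
y_i+\tau\nu_i=\rho_i,\qquad\text{where }\ \nu_i=y_i\,\partial\log\lambda/\partial y_i.
$$
By homogeneity $\sum\nu_i=1,$ so $\sum y_i=1-\tau.$ Almost all the weight of allowed words is carried by words whose letter counts satisfy $k_i=\nu_it+o(t).$ This follows from Markov's inequality on replacing $y_i$ by $y_ie^{\pm\theta}$ with $\theta$ small.

Put $Q=n^t\exp\bigl(n\sum\rho_i\log(\rho_i/y_i)-\tau n\bigr).$ If $\tau=0,$ then $y_i=\rho_i$ and $\prod(n_i)_{k_i}=e^{o(t)}Q\prod y_i^{k_i}$ for all words. If $\tau>0$ and $w_i=(n_i-k_i)/n\ge0,$ then Stirling's formula gives
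\begin{equation}\label{eq:entropy}
\prod_i(n_i)_{k_i}=Q\prod_iy_i^{k_i}\cdot\exp\Bigl(-n\sum_iw_i\log\frac{w_i}{y_i}+o(n)\Bigr).
\end{equation}
Here $\sum w_i=\sum y_i+o(1).$ So the sum in the exponent is at least $-o(1),$ is $o(1)$ if $k_i=\nu_it+o(t)$ for all $i,$ and is $\Omega(1)$ if $w_S\le y_S/2.$ In both cases we obtain
$$
N(H)=e^{o(t)}Q\lambda(y)^t,\qquad N(G)\le e^{o(t)}Q\lambda_\mu^t,
$$
where $\lambda_\mu$ is the Perron root of $(\mu_{ij}\sqrt{y_iy_j})$ and the $\mu_{ij}$ come from Lemma 8. By continuity $\lambda_\mu\le\lambda(y)+o(1).$ Under the hypothesis of (i), an allowed entry is reduced by a constant factor, so $\lambda_\mu\le\lambda(y)-\Omega(1)$ by the Perron--Frobenius theorem. This proves (i). Restricting the sum to words with $w_S\le y_S/2$ and using \eqref{eq:entropy} proves (ii).

For (iii), let $(y_D,y_S)=(\alpha/2,\beta/2)$ minimize $\Psi_{1/2},$ and let $\lambda$ be the corresponding root. Put $y'=(y'_D,y'_S,y'_C)=(\rho\alpha,\rho\beta,z\sqrt{\alpha\beta}).$ We claim that $\lambda(y')<\lambda.$ In proving this we may rescale so that $\alpha\beta=1.$ Then \eqref{eq:lambda} gives $\beta=2\lambda-1/(2\lambda)$ and $\lambda>1/2>z.$ Hence
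$$
1-\frac{\rho^2}{\lambda^2}-\frac{\rho\beta}{\lambda-z}=\frac{z(\lambda^3-\lambda^2+\rho\lambda/2+\rho^2)}{\lambda^2(\lambda-z)}.
$$
The cubic in the numerator is positive for $\lambda\ge1,$ and for $\lambda<1$ it is at least $-\lambda/4+\lambda/6+1/9>0.$ The claim follows from \eqref{eq:lambda}.

If $\tau=0,$ then $\alpha=\beta=1$ and $y'=y,$ and (iii) follows at once. Let $\tau>0.$ We have $\sum y'_i\le(\alpha+\beta)/2$ and $\sum\rho_i\log(y_i'/\rho_i)=\frac12\log(\alpha\beta).$ Thus $\min\Psi_\rho\le\Psi_\rho(y')<\min\Psi_{1/2}.$ Since $Q\lambda(y)^t=n^t\exp(n\min\Psi_\rho+o(n)),$ this proves (iii). \hfill$\Box$

The next two lemmas give the exact comparisons. They show that the few extra edges permitted by Lemma 6(ii) or by \eqref{eq:F} create fewer paths than $q$ further vertices of degree $n-1$ do. In a word with letters $R$ and $K,$ a {\it boundary letter} is a $K$ next to an $R.$

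{\bf Lemma 10.} {\it Let $G$ be maximal, and let $R,K$ partition $V(G),$ with $U\subseteq K$ and $|R|=r=s+q\le m,$ where $1\le q=o(r).$ Suppose that the graph $X$ formed by the edges meeting $R$ and missing $U$ has maximum degree and matching number $O(q).$ Fix $\varepsilon>0.$ Call a $t$-path regular if it omits at least $\varepsilon r$ vertices of $K,$ and at most $s-\varepsilon r$ vertices of $U$ are next to a vertex of $R$ on it. Put $M=N(H_{n,r})-(n-r)_t.$ If only $o(M/r)$ of the $t$-paths of $G$ are irregular, then $N(G)<N(H_{n,r}).$}

{\bf Proof.} Let $\mathcal W$ be the set of words of length $t$ that contain $R$ but not $RR.$ For $\omega\in\mathcal W$ with $j$ letters $R$ and $b$ boundary letters, we have $1\le j\le2b.$ Put
$$
W(\omega)=(r)_j(s)_b(n-r-b)_{t-j-b}.
$$
Since $M$ counts the $t$-paths of $H_{n,r}$ that meet $D,$
\begin{equation}\label{eq:M}
M=\sum_{\omega\in\mathcal W}(r)_j(r)_b(n-r-b)_{t-j-b}\ge\sum_{\omega\in\mathcal W}W(\omega)(r/s)^b.
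\end{equation}

Consider a regular $t$-path of $G$ that meets $R.$ Its {\it pieces} are its maximal subpaths with at least one edge and with all edges in $X.$ Its {\it shape} is its word together with the positions of its pieces. Suppose that there are $g$ pieces, with $v$ vertices in total, $z$ of them in $K.$ Then $v=O(q).$ Outside the pieces, let there be $j_0$ letters $R,$ $b_0$ boundary letters and $x$ other letters. The $b_0$ boundary letters stand for vertices of $U,$ and $j_0\le b_0+1.$ The path omits $w=n-r-b_0-z-x$ vertices of $K.$ By regularity, each of $r-j_0,$ $s-b_0$ and $w$ is at least $\varepsilon r.$ As $X$ has $O(q^2)$ edges and maximum degree $O(q),$ the number of paths of this shape is at most
\begin{equation}\label{eq:shape}
(O(q))^v\,(r)_{j_0}(s)_{b_0}(w+x)_x.
\end{equation}

We turn the shape into a word $\omega\in\mathcal W.$ In each piece, keep those end letters that are $K$ and replace all its other letters by a single $R.$ If $z'$ end letters are kept in total, the word loses $\ell=v-g-z'$ letters. Insert $\ell$ letters $K$ between the first two consecutive letters $K,$ or at the end if there is no such pair. If this insertion creates no new boundary letter, then
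\begin{equation}\label{eq:W}
W(\omega)=(r)_{j_0+g}(s)_{b_0+z'}(n-r-b_0-z')_{x+\ell}\ge(\Omega(r))^v\,(r)_{j_0}(s)_{b_0}(w+x)_x,
\end{equation}
because $(n-r-b_0-z')_{x+\ell}\ge(w+x)_x(w)_\ell.$ Otherwise $\ell\ge1,$ and the one new boundary letter multiplies the middle expression by a factor $\Omega(r/n).$ But then the shortened word has no $KK,$ so $t\le3r$ and $w\ge\max\{\varepsilon r,n-4r\}=\Omega(n).$ One factor of $(w)_\ell$ makes up for the loss, and the lower bound in \eqref{eq:W} still holds. Thus \eqref{eq:shape} is at most $(O(q/r))^vW(\omega).$

To recover the shape from $\omega,$ specify for each letter $R$ the word of the piece that it replaced, if any. This determines $\ell,$ and the insertion can be undone in at most two ways. A piece has $i\ge2$ letters, and there are at most $2^i$ words for it. Hence the shapes that lead to $\omega$ account for at most
$$
W(\omega)\Bigl(1+\sum_{i\ge2}(O(q/r))^i\Bigr)^j\le W(\omega)\Bigl(1+\frac q{2r}\Bigr)^b\le\Bigl(1-\frac1{2r}\Bigr)W(\omega)\Bigl(\frac rs\Bigr)^b
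$$
paths. By \eqref{eq:M}, $N(G)\le(n-r)_t+(1-\frac1{2r})M+o(M/r)<N(H_{n,r}).$ \hfill$\Box$

{\bf Lemma 11.} {\it If $\tau=1$ and $G$ is maximal with $s=m-q,$ where $1\le q=o(n),$ then $N(G)<N(H_{n,m}).$}

{\bf Proof.} Write $G=K_s\vee F$ and $H_{n,m}=K_s\vee F^*,$ where $F^*=K_q\vee(mK_1\cup K_{n-2m}).$ Put $h=n-1-2s\in\{2q,2q+1\}.$ Linear forests of $F$ and of $F^*$ have at most $h$ edges. Take one with $i$ edges, $v$ vertices, $c$ components and no isolated vertices. The number of $t$-paths that have $a$ vertices outside $K_s,$ and whose edges missing $K_s$ form exactly this forest, is
$$
2^c\frac{(a)_v}{(n-s)_v}\,w(a,i),\qquad\text{where }\ w(a,i)=\binom{n-s}{a}(s)_{t-a}(t-a+1)_{a-i}.
$$
Only $a\ge t-s=n-s-o(n)$ contributes, and $v\le2i=o(n).$ So the coefficient of $w(a,i)$ lies between $4^{-i}$ and $2^i.$ Some $t$-path of $H_{n,m}$ uses an edge of $F^*.$ It therefore suffices to show, for $1\le i\le h,$ that $F^*$ has more than $8^i$ times as many linear forests with $i$ edges as $F$ has.

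By \eqref{eq:F}, the ends of a maximum matching of $F$ meet at most $2h^2\le18q^2$ edges. So $F$ has at most $(18q^2)^i/i!$ such forests. In $F^*,$ give each vertex of $K_q$ two slots, and fill $i\le2q$ slots with distinct vertices of $mK_1.$ This yields at least $2^{-i}\binom{2q}i(m)_i\ge(\Omega(qn))^i/i!$ forests, which is enough since $q=o(n).$ If $i=2q+1,$ then $n-2m=2,$ and we add the edge of $K_{n-2m}$ to the forests with $2q$ edges just constructed. This is again enough, since $(\Omega(n/q))^{2q}/q^2\to\infty.$ \hfill$\Box$

We need one more estimate for graphs with few vertices of small degree.

{\bf Lemma 12.} {\it Let $R$ be a set of $r=o(n)$ vertices of degree at most $r$ in $G.$ Put $K=V(G)\setminus R$ and $\xi=2r/n.$ A word with $j$ letters $R$ and $b$ boundary letters belongs to at most $r^j\xi^b(n-r)_{t-j}$ of the $t$-paths. For given $j,b\ge1,$ all these words together belong to at most
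\begin{equation}\label{eq:crude}
3^{j+1}r^j(n-r)_{t-j}\min\{\xi e^{2r},\ \xi^{b/4}e^{2r\sqrt\xi}\}
\end{equation}
of the $t$-paths.}

{\bf Proof.} Choosing first the vertices in $R$ and then those for the boundary letters gives at most $r^{j+b}(n-r-b)_{t-j-b}$ paths. Since $b\le2r,$ we have $(n-r)_b\ge(n/2)^b,$ and the first bound follows.

The letters $R$ leave $j+1$ gaps. Each gap is empty, has one letter, or is {\it long}; this gives at most $3^{j+1}$ choices. Suppose that $y+1$ gaps are long, and put $y=0$ if none is. Their lengths can be chosen in at most $n^y/y!$ ways. Every long gap contains a boundary letter, and all but at most two long gaps contain two. Hence $y\le\min\{b-1,b/2\}.$ Now use
$$
n^y/y!=\xi^{-y}(2r)^y/y!\le\min\{\xi^{-y}e^{2r},\ \xi^{-3y/2}e^{2r\sqrt\xi}\}.\eqno\Box
$$

In the last two lemmas $G$ is maximal and {\it extremal}: it maximizes $N$ among the nonhamiltonian graphs of order $n$ and minimum degree at least $d.$ In particular, $N(G)\ge N(H_{n,r})$ and $N(G)\ge N(L_{n,r})$ whenever $d\le r\le m.$

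{\bf Lemma 13.} {\it If $d=o(n)$ and $G$ is $2$-connected, then $G=H_{n,d}.$}

{\bf Proof.} We have $N(L_{n,d})\ge e^{-o(t)}(n)_t.$ For $\tau<1$ this follows from $N(L_{n,d})\ge(n-d)_t,$ and for $\tau=1$ from \eqref{eq:Llow} with $i=0.$ By Lemma 8 with a single part, $G$ has $o(n^2)$ non-edges. It has at least $r(n-1-r)/2$ non-edges, where $r=r(G),$ so $r=o(n).$ We use the notation of Lemmas 6 and 12.

{\it Case 1: $r-d=\Omega(r)$ and $\tau<1.$} Put $\eta=\max\{\xi,r/(u-r)\}=O(r/n).$ Since $(n-r)_{t-j}\le(n-r)_t/(u-r)^j,$ Lemma 12 gives $N(G)\le(n-r)_t\sum_\omega\eta^{j+b}.$ A word that contains $K$ and has $g$ runs of $R$ satisfies $b\ge g/2.$ Specifying the start and the length of each run, we get
$$
\sum_\omega\eta^{j+b}\le\eta^t+\Bigl(1+\frac{\eta^{3/2}}{1-\eta}\Bigr)^t\le e^{o(tr/n)}.
$$
But $(n-d)_t\ge(1+(r-d)/n)^t(n-r)_t\ge e^{\Omega(tr/n)}(n-r)_t.$ Hence $N(G)<N(L_{n,d}),$ a contradiction.

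{\it Case 2: $r-d=\Omega(r)$ and $\tau=1.$} Put $w=\max\{u,r\}=o(n).$ For $0\le j\le r$ we have $r^j(n-r)_{t-j}\le(n-r)!\,w^r/u!.$ If $u<r,$ every $t$-path meets $R.$ Let $\theta=1$ if $u\ge d,$ and $\theta=1/n$ otherwise. The first bound in \eqref{eq:crude} gives
$$
N(G)\le e^{O(r)}\theta\,(n-r)!\,w^r/u!.
$$
Use $N(L_{n,d})\ge(n-d)_t$ if $u\ge d,$ and \eqref{eq:Llow} with $i=0$ otherwise. Since $\max\{u,d\}\ge wd/r$ and $(r/d)^d\le e^r,$ we obtain
$$
N(L_{n,d})\ge\theta\,\frac{(n-d)!}{u!}\Bigl(\frac{\max\{u,d\}}e\Bigr)^d\ge e^{-O(r)}\theta\,\frac{(n-d)!\,w^d}{u!}.
$$
Thus $N(L_{n,d})/N(G)\ge e^{-O(r)}((n-r)/w)^{r-d}>1,$ a contradiction.

{\it Case 3: $r-d=o(r).$} By Lemma 6(iii), $q\le10(r-d)=o(r).$ If $q=0,$ then $G=H_{n,r},$ and $r=d$ by Lemma 5. Suppose that $q\ge1.$ Then $r>d$ and $r\to\infty.$

First let $u\ge(1+\varepsilon)r$ for some constant $\varepsilon\in(0,1/4].$ Every $t$-path omits at least $\varepsilon r$ vertices of $K.$ So a path that is irregular in the sense of Lemma 10 has $b\ge r/2.$ Also $r^j(n-r)_{t-j}\le\varepsilon^{-j}(n-r)_t.$ By the second bound in \eqref{eq:crude}, the number of irregular paths is at most
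$$
e^{O(r)}\xi^{r/8}(n-r)_t\le n^{-4}(n-r)_t.
$$
For the last inequality, use $\xi\le2n^{-1/2}$ and $r\to\infty$ when $r\le\sqrt n,$ and $\xi=o(1)$ otherwise. The paths starting in $D$ show that $M\ge(n-r-1)_{t-2}\ge n^{-2}(n-r)_t.$ Lemmas 6(ii) and 10 now give $N(G)<N(H_{n,r}),$ a contradiction.

It remains to consider $u\le(1+o(1))r.$ By Lemma 6(ii), a path has $O(q)$ edges inside $R,$ so $b\ge j-o(r).$ Hence $\xi^{b/4}\le30^{-b}\le30^{-j}e^{o(r)},$ and \eqref{eq:crude} yields
$$
N(G)\le e^{o(r)}(n-r)!\sum_{j\ge r-u}\frac{(r/10)^j}{(u-r+j)!}=e^{r/10+o(r)}(n-r)!\,(r/10)^{r-u}.
$$
Now apply \eqref{eq:Llow} with $i=\lfloor u/2\rfloor.$ Since $d!\,(n-d-1)!\ge(r-1)!\,(n-r)!$ and $i!\,(u-i)!\le e^{o(r)}(r/2e)^u,$ we have
$$
N(L_{n,d})\ge e^{-o(r)}(n-r)!\,(r/e)^{r-u}2^u.
$$
As $10/e>2,$ it follows that $N(L_{n,d})/N(G)\ge2^re^{-r/10-o(r)}>1,$ a contradiction. \hfill$\Box$

{\bf Lemma 14.} {\it If $d=\Omega(n)$ and $G$ is $2$-connected, then $G=H_{n,d}$ or $G=H_{n,m}.$}

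{\bf Proof.} We start with a standard use of the K\"uhn--Osthus--Treglown theorem. Letting $\nu$ tend to $0$ slowly, we find sets $X,Y$ such that $X$ and its complement have size $\Omega(n),$ $|Y|\le|X|+o(n),$ and every vertex outside $Y$ has $o(n)$ neighbors in $X.$ Put $D'=X\setminus Y$ and $S'=Y\setminus X.$ Then $|S'|\le|D'|+o(n),$ and all but $o(n^2)$ of the edges meeting $D'$ go to $S'.$

{\it Case 1: $|D'|=o(n).$} Then $o(n^2)$ edges leave $X,$ so both $X$ and its complement have at least $d-o(n)$ vertices. Moving $o(n)$ vertices, we get a partition $A,B$ with $o(n^2)$ cross edges and $d\le r=|A|\le m.$ Let $r/n\to\rho>0.$

If $t$ is constant, then $N(G)\le(\rho^t+(1-\rho)^t+o(1))n^t.$ The two words alternating between $D$ and $S$ show that $N(H_{n,r})\ge(2\rho^t+(1-\rho)^t-o(1))n^t,$ a contradiction. So $t\to\infty.$ Let $c(\omega)$ be the number of changes of letter in $\omega,$ and take the weights from Lemma 8. Since $\mu_{AB}=o(1),$
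\begin{equation}\label{eq:changes}
\sum_\omega(2\mu_{AB})^{c(\omega)}=2(1+2\mu_{AB})^{t-1}=e^{o(t)}.
\end{equation}
If $\tau\le1-2\rho,$ then $r\le(1+o(1))(n-r-t),$ so $(r)_j(n-r)_{t-j}\le e^{o(t)}(n-r)_t$ for all $j.$ Lemmas 8 and 9(i) give $N(G)\le e^{o(t)}(n-r)_t<N(H_{n,r}),$ a contradiction.

Hence $\tau>1-2\rho,$ that is, $r-u/2=\Omega(n).$ We have
$$
(r)_j(n-r)_{t-j}=\frac{r!\,(n-r)!}{u!}\binom u{r-j}.
$$
By \eqref{eq:Llow} with $i=\lfloor u/2\rfloor,$ this is always at most $nN(L_{n,r}).$ For a small constant $\varepsilon>0,$ it is at most $e^{-\Omega(n)}N(L_{n,r})$ when $\min\{j,t-j\}\le\varepsilon n.$ Every word with $\min\{j,t-j\}>\varepsilon n$ has at least $\varepsilon n-c(\omega)-1$ consecutive pairs $AA,$ and likewise for $BB.$ If $A$ or $B$ contained $\Omega(n^2)$ non-edges, Lemma 8 and \eqref{eq:changes} would therefore give $N(G)\le e^{-\Omega(n)}N(L_{n,r}).$ So both parts contain $o(n^2)$ non-edges, contrary to Lemma 7(i).

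{\it Case 2: $|D'|=\Omega(n).$} Counting the edges at $D'$ gives $|S'|\ge d-o(n),$ and also $|S'|\le n/2+o(n).$ So for some $r_0=|S'|+o(n)$ with $d\le r_0\le m,$ all but $o(n^2)$ edges of $G$ lie in a copy of $H_{n,r_0}.$ Let $r_0/n\to\rho>0.$

Suppose first that $\tau=1.$ Apply Lemma 8 to $D,S,C,$ merging $C$ into $D$ if $\rho=1/2.$ For every word,
$$
\prod_i(n_i)_{k_i}\le 3^u\prod_i n_i!/u!\le e^{o(n)}r_0!^2(n-2r_0)!/u!.
$$
For each fixed $\varepsilon>0,$ the products $\prod_p\mu_{\omega_p\omega_{p+1}}$ sum to $o(1)$ over the words with at least $\varepsilon n$ pairs $DD,$ $DC$ or $CD.$ Every word has $\rho n+o(n)$ letters $D$ and $\rho n+o(n)$ letters $S.$ So if it has $o(n)$ such pairs, then all but $o(n)$ of its consecutive pairs are $DS,$ $SD$ or $CC.$ There are only $e^{o(n)}$ words of this kind. Thus $N(G)\le e^{o(n)}r_0!^2(n-2r_0)!/u!.$ Comparing this with $N(L_{n,d})\ge d!\,(n-d-1)!/u!,$ we get
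$$
\binom n{r_0}\binom{n-r_0}{r_0}\le e^{o(n)}\binom nd.
$$
Since $d\le r_0<n/2$ and $\rho>0,$ this forces $\rho=1/2$ and $d=n/2-o(n).$ The degree condition now shows that only $o(n^2)$ edges between $D$ and $S$ are missing. By Lemma 7(ii), $s=n/2-o(n).$ By Lemma 11, $s=m,$ and so $G=H_{n,m}.$

Now suppose that $\tau<1.$ By Lemma 9, $G$ misses only $o(n^2)$ edges of $H_{n,r_0},$ and either $\rho<1/3$ or $\rho=1/2.$ All but $o(n)$ vertices of $S$ have degree $n-o(n),$ and these lie in $U$ by \eqref{eq:ore}. Each vertex of $U\setminus S$ meets $\Omega(n)$ edges outside $H_{n,r_0}.$ So $U$ and $S$ differ in $o(n)$ vertices.

If $\rho=1/2,$ let $r=m$ and let $R$ be any set of $m$ vertices outside $U.$ If $\rho<1/3,$ let $r=r(G)$ and let $R$ be as in Lemma 6. In the latter case all but $o(n)$ vertices outside $D$ have degree greater than $n/2,$ so $s\le r\le\rho n+o(n).$ In both cases $d\le r\le m$ and $q=r-s=o(r).$

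Assume that $q\ge1.$ By \eqref{eq:F} or Lemma 6(ii), the graph $X$ of Lemma 10 has maximum degree and matching number $O(q).$ Since $r=r_0+o(n),$ Lemma 9 also applies to a copy of $H_{n,r}$ whose part $S$ differs from $U$ in $o(n)$ vertices. Part (i) gives $M=\Omega(N(H_{n,r})).$ By part (ii), for some $\varepsilon>0,$ all but $e^{-\Omega(n)}M$ of the $t$-paths omit at least $\varepsilon r$ vertices of $U,$ and such paths are regular. Lemma 10 gives $N(G)<N(H_{n,r}),$ a contradiction.

Therefore $q=0$ and $G=H_{n,r}.$ If $\rho<1/3,$ then $r=d$ by Lemma 5. Otherwise $r=m.$ \hfill$\Box$

We can now deduce the results stated in the introduction.

{\bf Proof of Theorem 3.} We first show that, for all large $n$ and all $d$ and $k,$ every maximal extremal graph is $L_{n,d},$ $H_{n,d}$ or $H_{n,m}.$ If it is not $2$-connected, then it equals $L_{n,r}$ for some $r\ge d,$ and $r=d$ by Lemma 5. If there were $2$-connected counterexamples of arbitrarily large order, a subsequence would satisfy $d=o(n)$ or $d=\Omega(n),$ contrary to Lemma 13 or Lemma 14.

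Every extremal graph is a spanning subgraph of a maximal graph, which is again extremal. This gives the value of the maximum. It also shows that the extremal graphs arise from the maximal ones by deleting edges that lie in no path of length $k.$ Every edge of $L_{n,d},$ and every edge of $H_{n,r}$ not inside $S,$ lies in a Hamilton path and hence in a path of each length. An edge inside $S$ lies in a path of length $n-2.$ It lies in no Hamilton path, because $H_{n,r}-S$ has $r+1$ components. Finally, deleting edges inside $S$ leaves the minimum degree equal to $r.$ This gives the stated list. \hfill$\Box$

{\bf Proof of Corollary 4.} We have $p_{n-1}(L_{n,r})=r!\,(n-r-1)!$ and $p_{n-1}(H_{n,r})=r!\,(r+1)!\,c!/2,$ where $c=n-2r.$ The ratio of the first number to the second is $2(c+r-1)!/((r+1)!\,c!).$ It equals $1$ for $c=2$ and is nondecreasing in $c.$ Hence $p_{n-1}(H_{n,r})\le p_{n-1}(L_{n,r})\le p_{n-1}(L_{n,d})$ for $d\le r\le m,$ unless $n$ is odd and $r=m.$ Now apply Theorem 3. \hfill$\Box$

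\end{document}
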